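\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,stmaryrd}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[subsection]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{para}[theorem]{}

\newcommand{\lpar}{\mathbin{\bindnasrepma}}
\newcommand{\one}{\mathsf{1}}
\newcommand{\id}{\mathit{id}}
\newcommand{\ev}{\mathit{ev}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\net}{\mathrm{net}}
\newcommand{\Th}{\mathrm{Th}}
\newcommand{\bang}{{!}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\KK}{\mathcal{K}}
\newcommand{\FF}{\mathcal{F}}
\newcommand{\PN}{\mathbf{PN}}
\newcommand{\Pre}{\mathbf{Pre}}
\newcommand{\Den}{\mathbf{Den}}
\newcommand{\QQ}{\mathbb{Q}}
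\newcommand{\val}[1]{\llbracket #1\rrbracket}
\newcommand{\pair}[1]{\langle #1\rangle}

\title{From Proof Nets to the Free Classical Category}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The classical categories of F\"uhrmann and Pym are the models of the
classical propositional sequent calculus in which cut reduction is an
inequality. We construct the free classical category and solve its word
problem. In the first part we define proof nets as directed graphs up to
homomorphic equivalence. We prove sequentialization and uniqueness of normal
forms, and show that comparing two nets is NP-complete. In the second part
we prove that every classical category embeds in a compact closed one. From
this we deduce that the nets form the free classical category, that every
small classical category embeds in a power of a single category of
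relations, and that the theory has exactly six maximal consistent extensions.
\end{abstract}

\section*{Introduction}

A list of categorical axioms for a logic is a proposal about which proofs are
the same. We do not understand such a proposal until we know what follows
from it, and the most convincing way to find out is to build the free
category from objects that can be inspected directly. For intuitionistic
conjunction and implication these objects are the normal $\lambda$-terms. For
multiplicative linear logic with units, Lamarche and
Stra\ss burger~\cite{LS06} built the free $*$-autonomous category from
equivalence classes of graphs. Heijltjes and Houston~\cite{HH16} later showed
that equality in that category is PSPACE-complete.

For classical logic even the choice of axioms is delicate. If we add natural
contraction and weakening maps to a $*$-autonomous category, all parallel
arrows become equal. The conclusion of~\cite{LS06} asks for a theory of
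classical proof nets that avoids this collapse, and points to the work of
F\"uhrmann and Pym. These authors order the hom-sets and replace the two
naturality equations by inequalities, so that duplicating or erasing a
subproof moves a proof upwards. The resulting \emph{classical categories}
keep the De Morgan symmetry and favor no reduction strategy. They are sound
and complete for the sequent calculus with its cut
reductions~\cite{FP06,FP07}.

The completeness proof uses a term model, made of Robinson's nets~\cite{Rob03}
modulo the provable inequalities. It does not tell us which inequalities are
provable. Cut elimination does not tell us either, since unrestricted
classical cut reduction is neither confluent nor terminating. As far as we
know, neither a direct description of the free classical category nor a
decision procedure for its equality has been given;
see~\cite{Akb24} for a recent account of the theory.

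In this paper we give both, and we also describe all the models. Draw the
directed graph that traces the atoms through a sequent proof. Our results are
the following.
\begin{itemize}
\item An inequality $\pi\le\pi'$ between two proofs holds in all classical
  categories if and only if there is a homomorphism from the graph of $\pi'$
  to the graph of $\pi$. The correct graphs, up to homomorphic equivalence,
  form the free classical category (Theorem~\ref{thm:free}). Units and
  arbitrary non-logical axioms are allowed. Each class has a unique normal
  form, and the word problem is NP-complete.
\item Every classical category is a downward closed subcategory of a compact
  closed one (Theorem~\ref{thm:embed}).
\item Up to equivalence, every small classical category embeds in a power of
  one concrete category of relations (Theorem~\ref{thm:rep}). This category
  has the role that the two-element algebra has in Stone's theorem.
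\item There are exactly six maximal ways to identify more proofs without
  identifying all of them (Theorem~\ref{thm:six}).
\end{itemize}
The key is to allow proofs an extra hypothesis, namely falsehood. This makes
every sequent provable, and it makes conjunction and disjunction isomorphic,
so that we can calculate with unrestricted string diagrams. Yet it creates no
new inequality between the old proofs, because a proof can itself be used to
discharge the false hypothesis.

Let us place this among earlier work. Graphs that trace atoms go back to
Kelly and Mac Lane~\cite{KM71} and Buss~\cite{Bus91}. Ours are close to the
atomic flows of~\cite{GG08} and the extended nets of~\cite{Str07}. The
$\mathbb B$-nets of Lamarche and Stra\ss burger~\cite{LS05a} record only which
literals of the conclusion are connected, and we use their correctness
criterion. Those nets are free for a different system of axioms, which
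includes a ``graphical'' condition~\cite{LS05b}. They will reappear as one of
the six maximal theories. Combinatorial proofs~\cite{Hug06} and expansion
nets~\cite{McK13} have another aim, a polynomial correctness criterion, which
our nets do not achieve. Compact closed models are studied in~\cite{FP07} as a
special class of examples; we show that they are enough.

Once we are in a compact closed category, we borrow the homomorphism method of
Chandra and Merlin~\cite{CM77}. Bonchi, Seeber and Soboci\'nski~\cite{BSS18}
used it to describe the free bicategories of relations of Carboni and
Walters~\cite{CW87}. Their theorem assumes the Frobenius law, which classical
categories do not satisfy. This is why our graphs are directed and why their
cycles matter.

\subsection*{Outline of the paper}

The first part is about graphs and sequent proofs, and uses no category
theory. It covers correctness, cuts, sequentialization and normal forms. The
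second part is algebraic. We prove the embedding theorem, deduce from it that
the nets are free, and end with the representation theorem and the maximal
theories. Apart from elementary facts on monoidal categories, we rely only on
the soundness of string diagrams for compact closed
categories~\cite{KL80,Sel11} and on the NP-completeness of $3$-colorability.

\section{Proof nets for classical logic}

We keep the notation of linear logic, and write $\otimes$, $\lpar$, $\one$,
$\bot$ for conjunction, disjunction, truth and falsehood.

\subsection{What do the structural rules change?}\label{sec:rules}

Fix a set of atoms $a,b,\dots$. \emph{Formulas} are built from the
\emph{literals} $a$, $a^\bot$ and the two units by $\otimes$ and $\lpar$.
Negation is extended to all formulas by the De Morgan laws. Fix also a set
$\Sigma$, possibly empty, of \emph{non-logical axioms}, where each
$c\in\Sigma$ has a formula $A_c$. Sequents $\Gamma,\Theta$ are lists of
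formulas, and exchange is left implicit. The rules are
\[
\frac{}{a^\bot,a}\qquad
\frac{}{\;\one\;}\qquad
\frac{}{A_c}\,c\qquad
\frac{\Gamma,A,B}{\Gamma,A\lpar B}\qquad
\frac{\Gamma,A\quad B,\Theta}{\Gamma,A\otimes B,\Theta}
\]
\[
\frac{\Gamma}{\Gamma,A}\,\mathsf{weak}\qquad
\frac{\Gamma,A,A}{\Gamma,A}\,\mathsf{cont}\qquad
\frac{\Gamma,A\quad A^\bot,\Theta}{\Gamma,\Theta}\,\mathsf{cut}
\]
The unit $\bot$ is introduced by weakening. The Mix rule, which infers
$\Gamma,\Theta$ from $\Gamma$ and $\Theta$, is derivable: weaken one premise
by $\bot$ and the other by $\one$, and cut.

In linear logic the two sides of a tensor must come from separate subproofs.
With the structural rules, a $\one$ in the context removes this restriction.
The sequents $\one,A$ and $\one,B$ are provable by weakening, so we can derive
\begin{equation}\label{eq:false}
\dfrac{\dfrac{\one,A\qquad
  \dfrac{\one,\Gamma,A,B\qquad \one,B}{\one,\one,\Gamma,A\otimes B,B}}
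  {\one,\one,\one,\Gamma,A\otimes B,A\otimes B}}
  {\one,\Gamma,A\otimes B}
\end{equation}
by two tensor rules and three contractions. This is essentially an instance
of the medial rule of~\cite{BT01}. Since a $\one$ on the right is a $\bot$ on
the left, it says that under a false hypothesis a tensor can be introduced
like a par. Both parts of the paper grow out of this observation.

\subsection{Flow graphs and proof nets}

\begin{definition}
A \emph{flow graph} $N$ on a sequent $\Gamma$ has a finite set of
\emph{boxes}, each labeled by an element of $\Sigma$. We write $\Gamma_N$ for
$\Gamma$ extended by one copy of $A_c^\bot$ for each box with label~$c$. In
addition $N$ has a finite directed graph, possibly with loops and parallel
edges, subject to three conditions.
\begin{itemize}
\item Every literal occurrence in $\Gamma_N$ is a vertex. Those in $\Gamma$
  are the \emph{leaves}, and those that belong to a box are its \emph{ports}.
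  All other vertices are \emph{inner}.
\item Every vertex is labeled by an atom, an occurrence of $a$ or $a^\bot$
  being labeled by $a$. The two ends of an edge have the same label.
\item An occurrence of $a^\bot$, called a \emph{source}, has no incoming
  edge. An occurrence of $a$, called a \emph{sink}, has no outgoing edge.
\end{itemize}
A vertex is \emph{cyclic} if there is a nonempty directed path from it to
itself. A flow graph without inner vertices is a \emph{linking}.
\end{definition}

\begin{para}\label{par:trans}{\bf The flow graph of a proof.}
We assign a flow graph $N_\pi$ to each sequent proof $\pi$. An identity axiom
gives a single edge, and the rule for $\one$ gives the empty graph. The axiom
$c$ gives one box, with an edge between each port and the dual leaf. The
$\lpar$-rule does nothing, and the $\otimes$-rule takes a disjoint union.
Weakening adds isolated leaves. Contraction identifies corresponding leaves
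of the two copies of $A$. Cut identifies each leaf of $A$ with the dual leaf
of $A^\bot$ and makes the resulting vertex inner. Thus a cut-free proof gives
a linking.
\end{para}

\begin{definition}
Let $M$ and $N$ be flow graphs on $\Gamma$. A \emph{homomorphism}
$h\colon M\to N$ maps vertices to vertices and boxes to boxes. It must
preserve labels, fix the leaves, send the ports of each box $b$ to the
corresponding ports of $h(b)$, and satisfy:
\begin{itemize}
\item[(H1)] for each edge $v\to w$ there is a directed path, possibly empty,
  from $h(v)$ to $h(w)$;
\item[(H2)] if $v$ is cyclic, then so is $h(v)$.
\end{itemize}
It is \emph{strict} if it sends inner vertices to inner vertices and there is
an edge $h(v)\to h(w)$ for each edge $v\to w$. We write $N\preccurlyeq M$ if
there is a homomorphism $M\to N$, and $N\sim M$ if there are homomorphisms in
both directions. A \emph{pre-proof net} is an equivalence class for $\sim$.
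\end{definition}

Homomorphisms compose, so $\preccurlyeq$ is a partial order on pre-proof nets.
For example, on the sequent $a^\bot,a^\bot,a,a$, let $N$ connect both sources
to both sinks through one inner vertex, and let $M$ connect them by four
direct edges. Then $N\preccurlyeq M$, but not conversely, since the inner
vertex has no possible image. On $a^\bot,a$, a path through an inner vertex
with a loop is strictly below the single edge, because of~(H2).

\begin{lemma}\label{lem:moves}
The following operations do not change the class of a flow graph.
\begin{itemize}
\item[\rm(a)] Contracting an edge from an inner vertex $v$ to a sink, if it
  is the only edge leaving $v$. Dually, contracting an edge from a source to
  an inner vertex $v$, if it is the only edge entering $v$.
\item[\rm(b)] Replacing an inner vertex $v$ by an edge $v^-\to v^+$, where
  $v^-$ receives the incoming edges of $v$ and $v^+$ the outgoing ones.
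\item[\rm(c)] Taking the transitive closure, which has one edge $v\to w$ for
  each pair $(v,w)$ joined by a nonempty path.
\end{itemize}
\end{lemma}

\begin{proof}
In (a) and (b) the map that contracts the edge is a homomorphism. In the other
direction use the inclusion of vertices for (a), and $v\mapsto v^-$ for (b).
In (c) the identity is a homomorphism both ways.
\end{proof}

\begin{definition}
A \emph{valuation} of $N$ is a set $U$ of vertices that is closed under
following edges forward. It makes a sink true if the sink is in $U$, and a
source true if the source is not in~$U$. This gives a Boolean value to each
formula of $\Gamma_N$. The flow graph is \emph{correct} if every valuation
makes some formula of $\Gamma_N$ true. A \emph{proof net} is the class of a
correct flow graph.
\end{definition}

Let $\ell(N)$ be the linking that has the boxes of $N$, and one edge from a
source to a sink whenever $N$ has a path between them. Clearly
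$N\preccurlyeq\ell(N)$.

\begin{lemma}\label{lem:correct}
If $N\preccurlyeq M$ and $M$ is correct, then $N$ is correct. Moreover, $N$ is
correct if and only if $\ell(N)$ is.
\end{lemma}

\begin{proof}
If $h\colon M\to N$ is a homomorphism and $U$ is a valuation of $N$, then
$h^{-1}(U)$ is a valuation of $M$. Each formula of $\Gamma_M$ has the same
value as its image in $\Gamma_N$. This proves the first claim and half of the
second. For the other half, close a valuation of $\ell(N)$ under the edges of
$N$. This adds only inner vertices, so it changes no truth value.
\end{proof}

In particular all members of a proof net are correct. For linkings without
boxes, our criterion is a reformulation of the one in~\cite{And81,LS05a}.

\subsection{Cuts}

Let $M$ and $N$ be flow graphs on $\Gamma,A$ and on $A^\bot,\Theta$. We write
$M\mid N$ for their cut, formed as in~\ref{par:trans}. There is no reduction
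to perform, so this operation is associative. We have to check that it is
defined on proof nets.

\begin{lemma}\label{lem:cut}
Cut is monotone for $\preccurlyeq$ and preserves correctness.
\end{lemma}

\begin{proof}
Homomorphisms $M\to M'$ and $N\to N'$ fix the glued leaves. Their union is
therefore a map $M\mid N\to M'\mid N'$, and it satisfies (H1). A cycle that
lies in $M$ or in $N$ is sent to cyclic vertices by hypothesis. Any other
cycle enters $M$ at a source of $M$ and leaves it at a sink of~$M$. These two
vertices have distinct images. Hence the image of the cycle lies on a nonempty
closed path, which gives (H2).

A valuation of $M\mid N$ restricts to valuations of $M$ and $N$, which give
opposite values to $A$ and $A^\bot$. If both graphs are correct, the one whose
cut formula is false has another true formula.
\end{proof}

\subsection{Sequentialization}

\begin{theorem}\label{thm:seq}
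A flow graph $N$ on $\Gamma$ is correct if and only if $N\sim N_\pi$ for some
proof $\pi$ of $\Gamma$.
\end{theorem}

We need two lemmas. The first uses correctness and realizes only a part of the
graph. The second realizes the whole graph and does not use correctness.

\begin{lemma}\label{lem:part}
If $L$ is a correct linking on $\Gamma$ without boxes, then $\Gamma$ has a
proof $\pi$, without cuts or non-logical axioms, such that each edge of
$N_\pi$ joins two leaves that are joined in $L$.
\end{lemma}

\begin{proof}
We use induction on the number of binary connectives. If $\Gamma$ contains
$A\lpar B$, replace it by $A,B$. If $\Gamma=\Theta,A\otimes B$, then the
restriction of $L$ to $\Theta,A$ is correct, since a valuation of it extends
to $L$ by adding the sinks of $B$. The same holds for $\Theta,B$. Apply the
$\otimes$-rule to the two proofs and contract $\Theta$.

Suppose now that $\Gamma$ consists of literals and units. If it contains
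$\one$, weaken the axiom $\one$. If not, then $L$ has an edge, for otherwise
the set of all sources would be a valuation making every formula false. Weaken
the corresponding identity axiom.
\end{proof}

\begin{lemma}\label{lem:all}
For every flow graph $N$ on $\Gamma$ without boxes, one can construct in
polynomial time a proof $\pi$ of $\one,\Gamma$ with $N_\pi\sim N$.
\end{lemma}

\begin{proof}
Join by Mix the axiom $\one$ and one identity axiom for each edge of $N$. Add
by weakening the literals and units of $\Gamma$, as well as a sink $v^-$ and a
source $v^+$ for each inner vertex $v$. Contract the two literals of each
identity axiom with the literals that stand for the ends of its edge. The
resulting graph is $N$ with every inner vertex split in two.

Now build the formulas of $\Gamma$, and the formulas $v^-\otimes v^+$, by the
$\lpar$-rule and the derived rule~\eqref{eq:false}. Neither changes the graph.
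Finally cut each $v^-\otimes v^+$ against the obvious proof of
$a^\bot\lpar a$. This adds an edge $v^-\to v^+$, and
Lemma~\ref{lem:moves}(b) applies.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:seq}]
If an edge joins a source to a sink, then every valuation makes one of them
true. Since $\otimes$ and $\lpar$ are monotone, the axioms give correct graphs.
The other rules preserve correctness, by Lemma~\ref{lem:cut} for cut and
directly from the definition for the rest.

Conversely, let $N$ be correct. Assume first that it has no boxes.
Lemma~\ref{lem:part}, applied to $\ell(N)$, gives a proof $\pi_1$ of $\Gamma$.
Lemma~\ref{lem:all} gives a proof $\pi_2$ of $\one,\Gamma$. Weaken $\pi_1$ by
$\bot$, cut it against $\pi_2$, and contract the two copies of $\Gamma$. Up to
$\sim$, the result is $N$ with some additional edges between leaves that are
already joined by paths. This is equivalent to $N$ by
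Lemma~\ref{lem:moves}(c).

If $N$ has boxes, regard it as a graph on $\Gamma_N$ without boxes and
sequentialize that. Then cut each added formula $A_c^\bot$ against the axiom
$c$, and use Lemma~\ref{lem:moves}(a).
\end{proof}

\subsection{Normal forms and complexity}

Like the nets of~\cite{LS06}, ours are equivalence classes. But here each class
has a distinguished member. Following the terminology of graph
theory~\cite{HN04}, we call a flow graph a \emph{core} if it equals its
transitive closure and has the least total number of vertices and boxes in its
class.

\begin{theorem}\label{thm:core}
Every pre-proof net contains a core, which is unique up to isomorphism.
\end{theorem}

\begin{proof}
Existence follows from Lemma~\ref{lem:moves}(c). Let $h\colon M\to N$ and
$k\colon N\to M$ be homomorphisms between cores. Some power $e=(kh)^n$ with
$n\ge1$ is idempotent. The vertices and boxes fixed by $e$ induce a flow graph
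$M_e$, since a port is fixed exactly when its box is. By transitivity $e$ is a
homomorphism $M\to M_e$, so $M_e\sim M$. Minimality forces $e$ to be the
identity. Since $M$ and $N$ have the same size, $h$ is then a bijection, and
its inverse $(kh)^{n-1}k$ is a homomorphism. An injective homomorphism between
transitive graphs preserves edges, by (H1) for distinct ends and by (H2) for
loops. So $h$ is an isomorphism.
\end{proof}

\begin{theorem}\label{thm:np}
Given two proofs $\pi$ and $\pi'$ of the same sequent, it is NP-complete to
decide whether $N_\pi\preccurlyeq N_{\pi'}$, and also whether
$N_\pi\sim N_{\pi'}$. Hardness holds for $\Sigma=\emptyset$ and a fixed proof
$\pi$ of a fixed sequent with one atom.
\end{theorem}

\begin{proof}
The graphs have polynomial size, and a homomorphism can be guessed and checked.

For hardness we encode a finite directed graph $H$ by an acyclic flow graph
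$P_H$. Its inner vertices have four sorts: the vertices of $H$, the edges $e$
of $H$, and two further copies $e'$ and $e''$ of the edges. For each
$e=(v,w)$ we draw
\[
v\longrightarrow e'\longleftarrow e\longrightarrow e''\longleftarrow w .
\]
For each sort there are two sources with edges to all vertices of that sort,
and two sinks with edges from all vertices of that sort. So $P_H$ has sixteen
leaves.

A homomorphism $P_H\to P_K$ sends a vertex of sort $i$ to a vertex $x$ that
can be reached from both sources of sort $i$ and that reaches both sinks of
sort $i$. Such an $x$ is inner, and lies on a path between two vertices of
sort $i$. All such paths are empty, so $x$ has sort $i$. A nonempty path
between inner vertices is a single edge. Hence the homomorphism sends each of
the displayed zigzags to another one, and restricts to a graph homomorphism
$H\to K$. Conversely, a graph homomorphism $H\to K$ induces a homomorphism
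$P_H\to P_K$.

Let $K$ be the complete loopless graph on three vertices. Then $H$ is
$3$-colorable if and only if $P_K\preccurlyeq P_H$, if and only if
$P_K\sim P_{K\sqcup H}$. Lemma~\ref{lem:all} turns these graphs into proofs.
\end{proof}

\section{Classical categories}

A symmetric monoidal category is cartesian exactly when its objects carry
compatible cocommutative comonoids that are preserved by all arrows. Relations
preserve these comonoids only up to inclusion, and Carboni and
Walters~\cite{CW87} based their cartesian bicategories on this weaker
property. Classical categories combine the same property with an involutive
negation.

F\"uhrmann and Pym define them by way of linearly distributive categories. We
use the equivalent $*$-autonomous formulation due to
Stra\ss burger~\cite{Str07}, who calls them $\mathsf{LK}$-categories; see
also~\cite[Remark~6.2.30]{Akb24}. As in~\cite{LS06} we take negation to be
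strictly involutive, which is no restriction up to equivalence~\cite{CHS06}.

\subsection{Basic definitions and properties}

We omit associativity and unit isomorphisms from the notation. A
\emph{$*$-autonomous category} is a symmetric monoidal category with an
involution $A\mapsto A^\bot$ on objects and arrows
$\ev_A\colon A^\bot\otimes A\to\bot$, where $\bot=\one^\bot$. We require that
$\ev_\one$ is the unit isomorphism, that $\ev_{A^\bot}$ is $\ev_A$ composed
with the symmetry, and that \emph{transposition}
\begin{equation}\label{eq:transp}
\Hom(X,A)\longrightarrow\Hom(A^\bot\otimes X,\bot),\qquad
t\longmapsto \ev_A\circ(\id\otimes t)
\end{equation}
is a bijection. We put $A\lpar B=(A^\bot\otimes B^\bot)^\bot$.

\begin{definition}
A \emph{classical category} is a $*$-autonomous category with a partial order
on each hom-set and a cocommutative comonoid
$\Delta_A\colon A\to A\otimes A$, $\bang_A\colon A\to\one$ on each object,
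such that
\begin{itemize}
\item composition and $\otimes$ are monotone, and transposition is an order
  isomorphism;
\item $\bang_\one=\id$, and the comonoid on $A\otimes B$ is the tensor product
  of those on $A$ and $B$;
\item every $f\colon A\to B$ satisfies
\begin{equation}\label{eq:lax}
\Delta_B\,f\le(f\otimes f)\,\Delta_A\qquad\text{and}\qquad
\bang_B\,f\le\bang_A .
\end{equation}
\end{itemize}
A \emph{classical functor} is a monotone functor that strictly preserves all
this structure.
\end{definition}

The inequalities~\eqref{eq:lax} are the reductions of a cut against a
contraction and against a weakening. We write $\pair{f,g}$ for
$(f\otimes g)\Delta$, and $p_1=\id\otimes\bang$, $p_2=\bang\otimes\id$ for the
projections out of $A\otimes B$.

\begin{proposition}\label{prop:basic}
In a classical category:
\begin{enumerate}
\item $\pair{p_1,p_2}=\id$, and $t\le\pair{p_1t,p_2t}$ for all
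  $t\colon X\to A\otimes B$;
\item $\Hom(A,\one)$ has greatest element $\bang_A$ and binary meets
  $f\wedge g=\pair{f,g}$;
\item $f=\pair{\bang_Bf,f}$ for all $f\colon A\to B$;
\item isomorphisms satisfy~\eqref{eq:lax} with equality.
\end{enumerate}
\end{proposition}

\begin{proof}
(1) The equation is the counit law for $A$ and for $B$. Then
$t=(p_1\otimes p_2)\Delta t\le\pair{p_1t,p_2t}$.
(2) We have $f=\bang_\one f\le\bang_A$. Hence
$\pair{f,g}\le\pair{f,\bang}=f$, and likewise $\pair{f,g}\le g$. If $h\le f,g$,
then $h=\Delta_\one h\le\pair{h,h}\le\pair{f,g}$.
(3) We have
$f=(\bang\otimes\id)\Delta f\le\pair{\bang f,f}\le\pair{\bang,f}=f$.
(4) Apply~\eqref{eq:lax} to the inverse.
\end{proof}

\subsection{The compact envelope}

Call a classical category \emph{compact} if $\bang_\bot\colon\bot\to\one$ is
invertible. For a $*$-autonomous category, $\bot\cong\one$ is much weaker than
compact closure. Here it is enough.

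\begin{proposition}\label{prop:compact}
A compact classical category is compact closed. The dual of $A$ is $A^\bot$,
with counit $\varepsilon_A=\bang_\bot\ev_A\colon A^\bot\otimes A\to\one$.
\end{proposition}

\begin{proof}
By~\eqref{eq:transp}, the map $t\mapsto\varepsilon_A(\id\otimes t)$ is an order
isomorphism from $\Hom(X,A)$ to $\Hom(A^\bot\otimes X,\one)$, which we also
call transposition. So every hom-set has binary meets and a greatest element.
Let $u_A\colon\one\to A$ have transpose $\bang_{A^\bot}$. Then $u_A\bang_X$ has
transpose $\bang\otimes\bang$, so it is the greatest element of $\Hom(X,A)$.

Consider the endomorphisms $t_1=\id\otimes u_B\bang_B$ and
$t_2=u_A\bang_A\otimes\id$ of $A\otimes B$. Both are above the identity, and
$p_it_i\le p_i$ because $\bang u\bang\le\bang$. By
Proposition~\ref{prop:basic}(1),
\[
\id\;\le\;t_1\wedge t_2\;\le\;\pair{p_1t_1,p_2t_2}\;\le\;\pair{p_1,p_2}
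\;=\;\id .
\]
Let us transpose the equation $\id=t_1\wedge t_2$. Put $W=(A\otimes B)^\bot$.
We name the inputs of types $W,A,B$ by variables $w,x,y$, write
$w'\otimes w''$ for $\Delta_W(w)$, and use a dot for the tensor of two arrows
into $\one$. By Proposition~\ref{prop:basic}(2) and the counit laws for $A$
and $B$, we get
\begin{equation}\label{eq:key}
\varepsilon_{A\otimes B}(w,\,x\otimes y)=
\varepsilon_{A\otimes B}(w',\,x\otimes u_B)\cdot
\varepsilon_{A\otimes B}(w'',\,u_A\otimes y).
\end{equation}
By transposition the two factors are $\varepsilon_A(q_1w',x)$ and
$\varepsilon_B(q_2w'',y)$, for some arrows $q_1\colon W\to A^\bot$ and
$q_2\colon W\to B^\bot$.

Now take $B=A^\bot$, and let $n\colon\one\to W$ be the arrow with
$\varepsilon_{A\otimes B}(n,x\otimes y)=\varepsilon_A(y,x)$. Define
$\eta=\pair{q_1,q_2}\,n\colon\one\to A^\bot\otimes A$, and name its outputs
$\eta'$ and $\eta''$. Substituting $n$ for $w$ in~\eqref{eq:key} gives
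\[
\varepsilon_A(y,x)=\varepsilon_A(\eta',x)\cdot\varepsilon_A(y,\eta'').
\]
This says that each of the two triangle composites of $\eta$ and
$\varepsilon_A$ has the same transpose as an identity. So both are identities.
\end{proof}

In a compact classical category the duals of $\Delta_{A^\bot}$ and
$\bang_{A^\bot}$ form a commutative monoid $\nabla_A\colon A\otimes A\to A$,
$u_A\colon\one\to A$. It satisfies
\begin{equation}\label{eq:three}
\Delta_A\nabla_A\le\id,\qquad \nabla_A\Delta_A=\id,\qquad
\id\le u_A\bang_A .
\end{equation}
The first law is $\Delta\eta\le\eta\otimes\eta$, with the two outputs of type
$A^\bot$ turned into inputs. The second is the transpose of
$\varepsilon\wedge\varepsilon=\varepsilon$. The third was seen in the proof
above.

Now let $\CC$ be any classical category. We define its \emph{compact envelope}
$\CC_\bot$ to have the same objects, and the ordered hom-sets
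\[
\CC_\bot(A,B)=\CC(\bot\otimes A,B).
\]
To compose or to tensor two arrows, copy the parameter $\bot$ by $\Delta_\bot$
and give one copy to each. This is the usual co-Kleisli category of a
cocommutative comonoid. It is symmetric monoidal, and
$Jf=\bang_\bot\otimes f$ defines a strict symmetric monoidal functor
$J\colon\CC\to\CC_\bot$.

\begin{theorem}\label{thm:embed}
The category $\CC_\bot$ is a compact classical category, and $J$ is a classical
functor. On each hom-set, $J$ is an order embedding with downward closed image.
\end{theorem}

\begin{proof}
Take the images under $J$ as evaluations and comonoids. Transposition in
$\CC_\bot$ is then the order isomorphism~\eqref{eq:transp} of $\CC$, with
$\bot\otimes X$ in place of $X$. Similarly, \eqref{eq:lax} for
$\varphi\in\CC_\bot(A,B)$ is just \eqref{eq:lax} for the underlying arrow
$\bar\varphi\colon\bot\otimes A\to B$ of $\CC$. So $\CC_\bot$ and $J$ are
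classical.

Let $m=J(\bang_\bot)$, and let $z\in\CC_\bot(\one,\bot)$ be given by
$\bar z=\id_\bot$. Then $mz=\id_\one$ by the counit law. By transposition,
every endomorphism of $\bot$ has the form $s\otimes\id_\bot$ with
$s\colon\one\to\one$. Write $zm$ in this form. Then
\[
s=s\otimes mz=m\,(s\otimes\id_\bot)\,z=mzmz=\id_\one .
\]
So $zm=\id_\bot$, and $\CC_\bot$ is compact.

For the last claim we may, by transposition, consider only arrows with codomain
$\bot$. Let $f\colon A\to\bot$ be an arrow of $\CC$ and let
$\varphi\in\CC_\bot(A,\bot)$. We use $f$ to supply the false hypothesis
of~$\varphi$, and define in $\CC$
\[
f\rhd\varphi=\bar\varphi\circ\pair{f,\id_A}\;\colon\;A\to\bot .
\]
This is monotone in $\varphi$. We have
$f\rhd Jg=\pair{\bang f,g}\le\pair{\bang,g}=g$, and $f\rhd Jf=f$ by
Proposition~\ref{prop:basic}(3). Hence $Jf\le Jg$ implies
$f=f\rhd Jf\le f\rhd Jg\le g$.

Finally, $\varphi=J\bar\varphi\circ(z\otimes\id)$ by the counit law, so
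$J\bar\varphi=\varphi\circ(m\otimes\id)$. Therefore
\[
m\circ J(f\rhd\varphi)=\pair{m\,Jf,\,m\varphi}=m\,Jf\wedge m\varphi .
\]
If $\varphi\le Jf$, this equals $m\varphi$, and so $\varphi=J(f\rhd\varphi)$.
\end{proof}

\subsection{Proof nets form a classical category}

Let $\Pre(\Sigma)$ have the formulas as objects, and the pre-proof nets on
$A^\bot,B$ as arrows $A\to B$. They are ordered by $\preccurlyeq$ and composed
by cut. Let $\PN(\Sigma)$ be the part that consists of the proof nets.

\begin{proposition}
$\Pre(\Sigma)$ is a compact classical category, and $\PN(\Sigma)$ is a
classical subcategory of it.
\end{proposition}

\begin{proof}
Composition is monotone by Lemma~\ref{lem:cut}, and so is the tensor, which is
disjoint union. Identities and the symmetric monoidal isomorphisms are the
linkings that join corresponding leaves. By Lemma~\ref{lem:moves}(a),
composing with one of them only renames leaves. This gives the identity laws,
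naturality and the coherence axioms. The arrow $\ev_A$ has the same graph as
$\id_A$, and for the same reason transposition leaves a net unchanged.

The linking $\Delta_A$ joins each leaf of the domain to its two copies, and
$\bang_A$ has no edges. The comonoid laws follow from
Lemma~\ref{lem:moves}(a), and compatibility with $\otimes$ is clear. The arrow
$\bang_\bot$ and its inverse are both the empty graph.

Now let $f\colon A\to B$. The inclusion of the leaves is a homomorphism from
$\bang_A$ to $\bang_Bf$. The net $(f\otimes f)\Delta_A$ consists of two copies
of $f$ that share the leaves of $A^\bot$. The net $\Delta_Bf$ consists of one
copy, in which each leaf of $B$ has become inner and is joined to two new
leaves. Fix the leaves, and fold the other vertices and the boxes of the two
copies onto the single one. Every edge goes to a nonempty path, so this is a
homomorphism. This proves~\eqref{eq:lax}.

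The structural arrows are graphs of sequent proofs, so they are correct.
Correctness is preserved by cut, tensor and transposition in both directions.
\end{proof}

\subsection{The free classical category}

An \emph{interpretation} $G$ in a classical category chooses an object for each
atom, and hence an object $G(A)$ for each formula. It also chooses an arrow
$G(c)\colon\one\to G(A_c)$ for each $c\in\Sigma$. In $\PN(\Sigma)$ we identify
$c$ with the net of the corresponding axiom.

\begin{theorem}\label{thm:free}
Every interpretation in a classical category $\CC$ extends uniquely to a
classical functor $\PN(\Sigma)\to\CC$.
\end{theorem}

We first treat a compact classical category $\KK$, in which every flow graph
can be evaluated, whether it is correct or not.

\begin{para}\label{par:value}{\bf The value of a flow graph.}
Let $G$ be an interpretation in $\KK$. By Proposition~\ref{prop:compact},
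$G(A)$ is canonically isomorphic to the tensor product of the images of its
literals. Under these isomorphisms $\varepsilon$, $\Delta$ and $\bang$ act
literal by literal; for the last two this is Proposition~\ref{prop:basic}(4).
So we may describe arrows by string diagrams whose directed wires are labeled
by atoms. Recall that isomorphic diagrams denote equal
arrows~\cite{KL80,Sel11}.

For an atom $a$, let $s_{m,n}\colon G(a)^{\otimes m}\to G(a)^{\otimes n}$ be
the $m$-ary multiplication followed by the $n$-ary comultiplication. It is
invariant under permutations of its inputs and of its outputs, and
\begin{equation}\label{eq:spider}
s_{1,1}=\id,\qquad s_{1,n}\circ s_{m,1}=s_{m,n}.
\end{equation}
Given a flow graph $N$, regard its edges as wires. Give each source one
incoming wire and each sink one outgoing wire. At the leaves these extra wires
are left open. At the ports of a box with label $c$ they are attached to
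$G(c)$. Now put $s_{m,n}$ at each vertex with $m$ incoming and $n$ outgoing
wires. The arrow denoted by this diagram is the \emph{value} $\val N$.

By~\eqref{eq:spider}, the value of a cut is the composite of the values. By
construction, $\val-$ sends disjoint unions to tensors, the structural linkings
to the structural arrows, and $c$ to $G(c)$.
\end{para}

\begin{lemma}\label{lem:strict}
If there is a strict homomorphism $h\colon M\to N$, then $\val N\le\val M$.
\end{lemma}

\begin{proof}
We transform $M$ into $N$ by steps that do not increase the value. First we
merge inner vertices that have the same image. By~\eqref{eq:three},
\[
s_{m+m',\,n+n'}
=(s_{1,n}\otimes s_{1,n'})\,\Delta\nabla\,(s_{m,1}\otimes s_{m',1})
\;\le\; s_{m,n}\otimes s_{m',n'} .
\]
Next we merge boxes that have the same image, port by port. By associativity of
$\Delta$ and $\nabla$, this replaces $G(c)\otimes G(c)$ by
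$\Delta\circ G(c)$, which is below it by~\eqref{eq:lax}. Then we merge parallel
edges. This does not change the value, since $\nabla\Delta=\id$.

Because $h$ is strict, we now have a copy of a subgraph $N'$ of $N$, and it
remains to see that $\val N\le\val{N'}$. Deleting an edge amounts to replacing
a wire by $u\,\bang$, which is above the identity. After the superfluous edges
are deleted, the superfluous inner vertices and boxes are closed components of
the diagram. These are arrows $\one\to\one$, hence below $\id_\one$.
\end{proof}

\begin{lemma}\label{lem:value}
If $N\preccurlyeq M$, then $\val N\le\val M$. Hence $\val-$ is a classical
functor $\Pre(\Sigma)\to\KK$.
\end{lemma}

\begin{proof}
First, taking the transitive closure does not change a value. Indeed, suppose
there are edges $v\to w\to x$, so that $w$ is inner. Add a new inner vertex
$w'$ with edges $v\to w'\to x$. There are strict homomorphisms both ways
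between the old graph and the new one, so their values agree. Since
$s_{1,1}=\id$, the new path has the same effect as an edge $v\to x$. Parallel
edges were dealt with above.

Now let $h\colon M\to N$ be a homomorphism. Number the strongly connected
components of the inner vertices of $M$ in topological order. This gives
$k\ge1$ and a function $r$ from the vertices of $M$ to $\{0,\dots,k\}$ with the
following properties. It is $0$ on sources, $k$ on sinks, and strictly in
between on inner vertices. Moreover $r(v)<r(w)$ for every edge $v\to w$ such
that $v$ is not cyclic.

Replace each vertex $x$ of $N$ by a path $x_0\to\dots\to x_k$, where the old
edges enter at $x_0$ and leave from $x_k$. If $x$ is a source, then $x_0$ takes
over that role, and if $x$ is a sink, then $x_k$ does. Let $N^*$ be the
transitive closure of the result. By~\eqref{eq:spider} and the first
paragraph, $\val{N^*}=\val N$.

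We claim that $v\mapsto h(v)_{r(v)}$ is a strict homomorphism $M\to N^*$. It
respects leaves, ports and inner vertices. For an edge $v\to w$ of $M$ we need
a nonempty path from $h(v)_{r(v)}$ to $h(w)_{r(w)}$. If $h(v)\ne h(w)$, then
(H1) provides one. If $h(v)=h(w)$ is cyclic, then any two of its copies, equal
or not, are joined by one. In the remaining case $v$ is not cyclic by (H2), so
$r(v)<r(w)$. This proves the claim, and Lemma~\ref{lem:strict} gives
$\val{N^*}\le\val M$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:free}]
Let $\FF$ be the free classical category on the atoms and $\Sigma$ in its
presentation by terms. Its objects are the formulas, and its arrows are the
formal expressions modulo the inequalities that follow from the axioms. Its
universal property gives a classical functor $\net\colon\FF\to\PN(\Sigma)$,
which is the identity on objects. We show that it is an order isomorphism on
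each hom-set.

A proof of $A_1,\dots,A_n$ denotes an arrow
$A_1^\bot\otimes\dots\otimes A_n^\bot\to\bot$ of $\FF$ in the usual way. The
linear rules and cut are interpreted by the $*$-autonomous structure,
weakening by $\bang$, and contraction by $\Delta$. By induction and
Lemma~\ref{lem:moves}(a), the functor $\net$ sends the arrow denoted by $\pi$
to the class of $N_\pi$. So $\net$ is surjective by Theorem~\ref{thm:seq}.

By Theorem~\ref{thm:embed} the envelope $\FF_\bot$ is compact. Interpret each
atom there by itself and each $c$ by $Jc$. Lemma~\ref{lem:value} gives a
classical functor $\val-\colon\Pre(\Sigma)\to\FF_\bot$. The classical functors
$\val{\net(-)}$ and $J$ agree on the generators, so they are equal. Thus
$\net(f)\preccurlyeq\net(g)$ implies $Jf\le Jg$. By Theorem~\ref{thm:embed}
again, it implies $f\le g$.
\end{proof}

\begin{corollary}
For two proofs of the same sequent, $\pi\le\pi'$ holds under all
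interpretations in all classical categories if and only if there is a
homomorphism $N_{\pi'}\to N_\pi$. Equality holds if and only if the two graphs
have isomorphic cores. Both problems are NP-complete.
\end{corollary}

\begin{proof}
Combine Theorem~\ref{thm:free} with Theorems~\ref{thm:core} and~\ref{thm:np}.
\end{proof}

\begin{remark}
Let $\Sigma=\emptyset$. If $\pi'$ is cut-free, then $\pi\le\pi'$ holds exactly
when each axiom link of $\pi'$ is a path in $N_\pi$. In particular, two
cut-free proofs are equal exactly when they have the same set of axiom links.
So the axioms identify much more than rule permutations. For instance, the
Church numeral $n\ge1$ is a proof of $a\otimes a^\bot,a^\bot,a$ whose graph
depends on $n$ only through $n-1$ parallel edges. Hence no classical category
distinguishes the numerals $2$ and $3$. Likewise, of a multiplicative net in
the sense of~\cite{LS06}, only the links between atoms survive.
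\end{remark}

\subsection{A representation theorem}

\begin{definition}
A \emph{dense set} is a set $X$ with a transitive relation $\prec$ that has the
following interpolation property, and whose converse has it too. If $Y$ is
finite, possibly empty, and $x\prec y$ for all $y\in Y$, then there is an $x'$
such that $x\prec x'$ and $x'\prec y$ for all $y\in Y$.
\end{definition}

Preorders are dense sets, and so is $(\QQ,<)$. Dense sets are the two-sided
version of the abstract bases of domain theory. We write $R\mathbin{;}S$ for
relational composition. The category $\Den$ has the dense sets as objects. Its
arrows are the relations $R$ with ${\prec}\mathbin{;}R\mathbin{;}{\prec}=R$,
ordered by inclusion, and the identity of $X$ is $\prec$.

The tensor is the cartesian product, with a reflexive point as unit. The object
$X^\bot$ is $X$ with the converse relation, and $\ev_X$ holds of $(x',x)$ when
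$x\prec x'$. Transposition then only regroups the arguments of a relation. We
let $\bang_X$ hold everywhere, and put
\[
\Delta_X=\{(x,(y,z))\mid x\prec y\text{ and }x\prec z\}.
\]
By interpolation these are arrows and satisfy the comonoid laws. For
\eqref{eq:lax}, suppose $x\mathrel Ry$ and $y\prec y_1,y_2$. Choose $x'$ with
$x\prec x'\mathrel Ry$. Then $x'\mathrel Ry_1$ and $x'\mathrel Ry_2$. Hence
$\Den$ is a compact classical category.

If $T$ is a set of inequalities between arrows of $\FF$, we write $\FF/T$ for
the classical category obtained by adding them to the axioms.

\begin{theorem}\label{thm:rep}
If $f\not\le g$ are parallel arrows of $\FF/T$, then there is a classical
functor $G\colon\FF/T\to\Den$ with $Gf\not\subseteq Gg$. Consequently, every
small classical category is equivalent to one that has an order-reflecting
classical functor into a power of $\Den$.
\end{theorem}

The proof is a saturation argument of the kind known in database theory as the
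chase~\cite{MMS79}.

\begin{proof}
We evaluate flow graphs in $(\FF/T)_\bot$, so that $\val{\net(f)}=Jf$. We will
build a possibly infinite flow graph $N$ on the sequent of $f$. Its finite
subgraphs are understood to contain all leaves, and to contain a port exactly
when they contain its box. Call $N$ \emph{admissible} if $Jf\le\val M$ for
every finite subgraph $M$.

Let $L$ be a finite flow graph on any sequent. A \emph{match} of $L$ in $N$ is
defined like a strict homomorphism, except that the leaves of $L$ are sent to
inner vertices of $N$. Let $|L|$ be the set of restrictions of matches to the
leaves of $L$. Call $N$ \emph{saturated} if $\val L\le\val{L'}$ implies
$|L|\subseteq|L'|$, for all $L,L'$ on a common sequent.

We start with a graph for $f$ in which each leaf has been made inner and joined
by an edge to a new leaf. Let $\vec x$ be the tuple of the former leaves. This
graph has value $Jf$, so it is admissible by Lemma~\ref{lem:strict}.

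Suppose that $N$ is admissible, that $\val L\le\val{L'}$, and that
$\vec y\in|L|$. Let $N+L'$ be obtained by attaching a new copy of $L'$, with its
leaves identified with $\vec y$. For every finite subgraph $M$ of $N$ that
contains the image of the match, we have
\[
Jf\;\le\;\val M\;\le\;\val{M+L}\;\le\;\val{M+L'} .
\]
The second inequality holds because the match gives a strict homomorphism
$M+L\to M$. The third holds because, by associativity of $\Delta$ and
$\nabla$, the two diagrams arise by inserting $\val L$ and $\val{L'}$ into the
same context. Every finite subgraph of $N+L'$ lies in some such $M+L'$, so
$N+L'$ is admissible. Unions of chains preserve admissibility. So we can carry
out all instances of this step, one after another, and repeat this $\omega$
times. The union $N$ is admissible and saturated.

Let $X_a$ be the set of inner vertices of $N$ with label $a$, and let
$x\prec y$ mean that there is an edge $x\to y$. By saturation, $|L|$ depends
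only on the class of $L$. In particular, compare a source joined directly to
$n\ge0$ sinks with a source joined to them through an inner vertex. These
graphs are equivalent by Lemma~\ref{lem:moves}(a). It follows that $\prec$ is
transitive and has interpolation. The dual argument applies too, so $X_a$ is a
dense set.

A match of a cut is a pair of matches that agree on the glued leaves. So
$|-|$ turns cuts into relational composites. It also turns disjoint unions into
products, and the structural linkings into the structural arrows of $\Den$.
Each $|L|$ is an arrow of $\Den$, because $\id\circ L\circ\id\sim L$. Thus $|-|$
is a classical functor $\Pre(\Sigma)\to\Den$. By saturation $|\net(-)|$
satisfies $T$, so it induces a functor $G$ on $\FF/T$.

By construction $\vec x\in Gf$. Suppose that $\vec x\in Gg$. A match of a graph
for $g$ at $\vec x$, continued along the edges to the new leaves, gives a
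homomorphism from that graph to a finite subgraph $M$ of $N$. Then
$Jf\le\val M\le Jg$, and $f\le g$ by Theorem~\ref{thm:embed}. This is a
contradiction.

Finally, let $\CC$ be a small classical category. Take one atom for each of its
objects. For each formula $A$, take one axiom for each arrow from $\one$ to the
object named by $A$. Let $T$ consist of all inequalities that are true in
$\CC$. Then $\FF/T\to\CC$ is surjective on objects and an order isomorphism on
hom-sets. Now use one factor $\Den$ for each pair $f\not\le g$.
\end{proof}

\subsection{The maximal theories}

The equations of cartesian closed categories are maximal: adding any new
equation scheme identifies all parallel arrows. Do\v sen~\cite{Dos03} has
proposed this property as a test for a notion of identity of proofs. Classical
categories do not have it, but we can list their extensions that do.

Let $\Sigma=\emptyset$, and take countably many atoms. The \emph{theory} of a
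classical category is the set of inequalities of $\FF$ that hold in it under
all interpretations. A theory is \emph{consistent} if it omits some inequality
between parallel arrows. For a dense set $X$, let $\Th(X)$ be the theory of the
full subcategory of $\Den$ generated from $X$ by $\one$, $\otimes$ and
negation. We need six dense sets:
\begin{itemize}
\item the empty set $\emptyset$, and $\QQ$ with its strict order;
\item $C=(\{0,1\},\le)$ and $E=(\{0,1\},=)$;
\item $H$, the nonnegative rationals with their strict order and with
  $0\prec0$;
\item $S$, the disjoint union of $\QQ$ and one reflexive point.
\end{itemize}

\begin{theorem}\label{thm:six}
There are exactly six maximal consistent theories, namely $\Th(X)$ for
$X=\emptyset,\QQ,C,E,H,S$. Every consistent theory is contained in one of them.
\end{theorem}

\begin{para}\label{par:sent}{\bf Inequalities as sentences.}
In $\Den$, the arrow $s_{m,n}$ relates $\vec x$ to $\vec y$ when some $v$
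satisfies $x_i\prec v\prec y_j$ for all $i$ and $j$. Let $N$ be a flow graph
with a single atom, interpreted by $X$. By transitivity and interpolation, its
value $N^X$ is the set of assignments to the leaves that extend to a map
$N\to X$ sending edges to $\prec$. We say that $N\le M$ \emph{holds at} $X$ if
$N^X\subseteq M^X$. Correctness is irrelevant here, since by
Lemma~\ref{lem:all} it can be obtained by adding $\one$ to the sequent.

A general flow graph is the disjoint union of its parts with one atom. Also,
$N^{X\otimes Y}$ is $N^X\times N^Y$, and $N^\one$ is a singleton. Therefore an
inequality belongs to $\Th(X)$ if and only if each of its parts with one atom
holds at both $X$ and $X^\bot$.
\end{para}

Call $X$ \emph{trivial} if it is nonempty and $x\prec y$ for all $x,y$. Every
inequality holds at a trivial dense set.

\begin{lemma}\label{lem:six}
If $X$ is not trivial, then $\Th(X)\subseteq\Th(Y)$ for one of the six dense
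sets $Y$.
\end{lemma}

\begin{proof}
All maps in this proof preserve $\prec$. Call $Y$ a \emph{local retract} of $X$
if there is a map $i\colon Y\to X$ such that each finite $F\subseteq X$ has a
map $\rho\colon F\to Y$ with $\rho(i(y))=y$ whenever $i(y)\in F$. In that case
an inequality that holds at $X$ holds at $Y$: send an assignment along $i$,
apply the inequality, and return by $\rho$. The same goes for the duals, so
$\Th(X)\subseteq\Th(Y)$.

We use two facts. First, for each $x\in X$ there is a map $\QQ\to X$ with
$0\mapsto x$. It is built by interpolation along an enumeration of $\QQ$.
Second, if $Z\subseteq X$ has no reflexive point, then any map $i\colon\QQ\to Z$
exhibits $\QQ$ as a local retract of $Z$. To see this, extend the strict order
on $F$ to a linear order, and embed that in $\QQ$ by a map extending $i^{-1}$.
Now consider the following cases, in order.
\begin{itemize}
\item $X$ has no reflexive point. Then $X=\emptyset$, or $\QQ$ is a local
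  retract of $X$.
\item There are reflexive points with $r\prec r'$ and $r'\not\prec r$. Then
  $C$ is a retract. Put $i(0)=r$ and $i(1)=r'$, and send $x$ to $1$ exactly when
  $r'\prec x$.
\item There are a reflexive $r$ and an $x$ with $r\prec x$, such that $x$ is
  below no reflexive point. The set $Z$ of points that are below no reflexive
  point is upward closed and has no reflexive element. Put $i(0)=r$, and send
  the positive rationals to a chain above $x$. Define $\rho$ to be $0$ outside
  $Z$, and use the second fact, with values in the positive rationals, on $Z$.
  So $H$ is a local retract.
\item The previous case applies to $X^\bot$. This suffices, since
  $\Th(X)=\Th(X^\bot)$.
\item None of the above holds. Let $r$ be reflexive and $r\prec x$. Then
  $x\prec r'$ for some reflexive $r'$. Hence $r\prec r'$, so $r'\prec r$, so
  $x\prec r$. Dually, $x\prec r$ implies $r\prec x$. Thus the reflexive points
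  fall into trivial classes, each unrelated to everything outside it. If there
  are at least two classes, then $E$ is a retract. If there is only one, then
  its complement is nonempty, because $X$ is not trivial. By the two facts,
  $S$ is then a local retract.\qedhere
\end{itemize}
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:six}]
Let $T$ be a consistent theory. It is closed under consequence, so
$f\not\le g$ for some parallel arrows of $\FF/T$. Theorem~\ref{thm:rep} gives a
functor $G$ that separates them. Some part of $f\le g$ with one atom $a$ then
fails at $X=G(a)$, so $X$ is not trivial. Since $T$ is closed under
substitution of formulas for atoms, $T\subseteq\Th(X)$. By
Lemma~\ref{lem:six}, $T$ is contained in one of the six theories.

It remains to show that these are pairwise incomparable, which also makes them
consistent. By~\ref{par:sent}, each sentence below is an inequality of flow
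graphs, with sources $x,x'$, sink $y$ and inner vertices $z,w$. A dot marks the
dense sets at which it holds and at whose dual it also holds.
\[
\begin{array}{l|cccccc}
 &\emptyset&\QQ&C&E&H&S\\ \hline
\exists z\ (\text{true}) & &\bullet&\bullet&\bullet&\bullet&\bullet\\
\exists z\,(z\prec z) & & &\bullet&\bullet&\bullet&\bullet\\
\exists z\,(z\prec z)\ \Rightarrow\ x\prec y &\bullet&\bullet& & & & \\
x\prec y\ \Rightarrow\ \exists z\,(x\prec z\prec z\prec y)
  &\bullet& &\bullet&\bullet& & \\
\exists z\,(x\prec z,\ x'\prec z) &\bullet&\bullet&\bullet& &\bullet& \\
\exists z,w\,(x\prec z,\ w\prec z,\ w\prec w\prec y)\ \Rightarrow\ x\prec y
  &\bullet&\bullet& &\bullet& &\bullet\\
\exists z,w\,(x\prec z\prec z,\ w\prec w\prec y)\ \Rightarrow\ x\prec y
  &\bullet&\bullet& & &\bullet&\bullet
\end{array}
\]
No column is contained in another.
\end{proof}

\begin{remark}
Two of these theories are familiar. A map $N\to C$ is a valuation, so $\Th(C)$
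identifies two proofs exactly when they have the same linking $\ell(N)$. This
is equality of $\mathbb B$-nets. The theory $\Th(E)$ remembers only how the
connected components partition the leaves. It is the theory of the relational
model of~\cite{FP06}, restricted to nonempty sets.
\end{remark}

\section{Conclusion}

The axioms of F\"uhrmann and Pym were designed to follow the sequent calculus.
We have seen that what they retain of a proof is precisely its flow of atoms,
up to homomorphism. The connectives determine which flows are proofs, but they
play no part in deciding whether two proofs are equal.
Theorem~\ref{thm:embed} shows that every model has this form: a compact closed
category together with a downward closed correctness condition.

Our results concern this one axiomatization and its extensions. They leave
several questions open.
\begin{itemize}
\item \emph{Size of proofs.} The linking with all possible edges is correct
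  exactly when its sequent is a tautology, so correctness is coNP-complete. By
  Theorem~\ref{thm:free} it is the axioms themselves that forget the size of a
  proof. Which of them must be given up in order to keep it?
\item \emph{Axioms without an order.} The envelope $\CC_\bot$ also makes sense
  for the categories with medial of~\cite{Lam07,Str07}. Our proof that $J$ is
  faithful uses the order, and does not cover the models in which the sum of a
  proof with itself is a new proof.
\item \emph{Quantifiers.} It is natural to look for a first-order version, in
  which vertices carry terms and homomorphisms involve substitution. We do not
  know whether the resulting word problem is decidable.
\end{itemize}

\end{document}
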